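\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremannounce}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hfA}{\widehat{\mathfrak{A}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\LCA}{\mathsf{LCA}_{\mathfrak{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
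\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BF}{\mathrm{BF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Tamagawa numbers and the id\`{e}le fibration]{Equivariant Tamagawa numbers and the principal id\`{e}le fibration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling constructs equivariant Tamagawa numbers as loops in the $K$-theory
of locally compact modules and proves that they agree with those of
Burns--Flach. We give a short proof of this, including the principal id\`{e}le
fibration on which it rests. Modulo compact modules, the endomorphism ring of a
semisimple $\mathbb{Q}$-algebra is its ad\`{e}le ring. The fibration then comes
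from a single map of localization sequences, and no connecting map has to be
computed.
\end{abstract}
\maketitle

This paper gives a new proof of the main theorem of Braunling's article
\cite{Br}. Let $A$ be a finite-dimensional semisimple $\bQ$-algebra and
$\fA\subset A$ an order. To a motive $M$ with an action of $A$, Burns and Flach
\cite{BF} attach a class $T\Omega^{\BF}=L\Omega^{\BF}+R\Omega^{\BF}$ in the
relative group $K_{0}(\fA,\bR)$. From the same arithmetic data, Braunling builds
a loop $T\Omega=L\Omega+R\Omega$ in the $K$-theory space of $\LCA$, the exact
category of locally compact $\fA$-modules. We recall both constructions in
\S\ref{sect_Overview}.

\begin{theoremannounce}[{\cite[Theorem 2]{Br}}]\label{thm_Compat}
Let $\fA$ be regular. There is a canonical isomorphism
\[
\kappa:K_{0}(\fA,\bR)\overset{\sim}{\longrightarrow}K_{1}(\LCA)
\]
which, for every motive for which these classes are defined, sends
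$R\Omega^{\BF}$ to $R\Omega$ and $L\Omega^{\BF}$ to $L\Omega$. Hence
$\kappa(T\Omega^{\BF})=T\Omega$, and the two formulations of the equivariant
Tamagawa number conjecture are equivalent.
\end{theoremannounce}

Nearly all of the difficulty lies in the principal id\`{e}le fibration.

\begin{theoremannounce}[{\cite[Theorem 3]{Br}}]\label{thm_Fib}
Let $\fA$ be regular. Base change and the adelic topology give a fiber sequence
\[
K(\hfA)\times K(A)\overset{f}{\longrightarrow}K(\hA)\times K(A_{\bR})
\overset{g}{\longrightarrow}K(\LCA)
\]
of non-connective spectra, and thus of pointed spaces. Its nullhomotopy is the
one described in \S\ref{subsect_Loops}.
\end{theoremannounce}

The proof in \cite[\S6]{Br} has three ingredients. The first is a localization
sequence for $\LCA$, imported from \cite{Br1}. The second is a version of Wall's
arithmetic sequence. The third is a morphism between the two, whose construction
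requires a comparison of connecting maps with a delicate sign. Braunling,
Henrard and van Roosmalen \cite{BHR1} later shortened the first ingredient,
using one-sided exact categories and their exact hulls.

Our proof of Theorem \ref{thm_Fib} uses none of the three. Consider the discrete
modules $A$ and $A/\fA$. Their endomorphism rings are $A$ and $\hfA$, and there
are no derived maps from the second to the first. So the category they generate
has $K$-theory $K(\hfA)\times K(A)$. Now divide the derived category of $\LCA$
by the compact modules. In the quotient, $A$ is isomorphic to its ad\`{e}les,
and the same two objects generate the perfect complexes over
$\hA\times A_{\bR}$. Thus $f$ is induced by the quotient functor itself. Once
both objects are divided out as well, there is no difference left between
discrete and locally compact modules, and the fibration follows.

Several of these ideas have a history. The Eilenberg swindles for compact and
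discrete modules come from Clausen \cite{Cl}, who credits Lurie. Proposition
\ref{prop_Quot} is a derived form of an equivalence from \cite[\S11]{Br1}; we
prove it directly. Dividing by compact modules first is the strategy of
\cite{BHR1}. The closest precedent is \cite{BHR2}, where locally compact modules
over $A$ (rather than $\fA$) are divided first by compact and then by adelic
modules. The ad\`{e}les were described as quasi-endomorphisms of $\bQ$ by
Hermans \cite{He}, and they arise from the endomorphism ring of
$\bQ\oplus\bQ/\bZ$ in the tilting theory of Chen and Xi \cite{CX}. What we add
is the realization of $f$ as the quotient functor on the category generated by
$A$ and $A/\fA$.

\begin{center}
\medskip$-$ \textit{Two complements} $-$\medskip
\end{center}

The appendix deduces the description of Tamagawa numbers as id\`{e}le classes.
Here \cite[Theorem 1]{Br} needs a correction: its id\`{e}le quotient is in
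general only a subgroup of $K_{0}(\fA,\bR)$, although this subgroup contains all
Tamagawa numbers. We also observe that our proof works for every order, after
shrinking the derived category of $\LCA$.

\section{Overview of the two constructions}\label{sect_Overview}

Modules are right modules. The order $\fA$ is \emph{regular} if every finitely
generated module has finite projective dimension. Put
\[
\hfA:=\fA\otimes\widehat{\bZ},\qquad\hA:=\hfA\otimes\bQ,\qquad
A_{\bA}:=\hA\times A_{\bR}.
\]
Subscripts $\bQ,\bR,\bA,p$ denote base change, and $v$ runs through the places
of $\bQ$. We write $J(A):=A_{\bA}^{\times}$ for the id\`{e}les, $\zeta(-)$ for
the center and $\nr$ for the reduced norm. In $\LCA$ the admissible monics are
the closed embeddings and the admissible epics are the open surjections. The
letter $K$ denotes the non-connective $K$-theory spectrum. Points and paths in a
spectrum are those of its infinite loop space.

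\subsection{Loops}\label{subsect_Loops}

The map $f=(f_{1},f_{2})$ to $K(A_{\bA})=K(\hA)\times K(A_{\bR})$ is induced by
$P\mapsto(P_{\bQ},0)$ and $Y\mapsto Y_{\bA}$, for finitely generated projective
modules $P$ over $\hfA$ and $Y$ over $A$. The map $g$ gives a direct summand of
$A_{\bA}^{n}$ its adelic topology. In $\LCA$ there are natural exact sequences
\begin{equation}\label{eq_Two}
P\hookrightarrow P_{\bQ}\twoheadrightarrow P\otimes\bQ/\bZ
\qquad\text{and}\qquad
Y\hookrightarrow Y_{\bA}\twoheadrightarrow Y_{\bA}/Y.
\end{equation}
In each of them, one outer term is compact and the other is discrete. Compact
modules admit countable products and discrete modules admit countable sums, so
both categories have zero $K$-theory by the Eilenberg swindle. Additivity
therefore provides nullhomotopies $h_{1}$ of $gf_{1}$ and $h_{2}$ of $gf_{2}$.
In \cite{Br} these go by the names Local Triviality and Reciprocity Law.

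\begin{definition}
Let $W:=K(\hfA)\times_{K(A_{\bA})}K(A)$ be the homotopy pullback of $f_{1}$ and
$f_{2}$. Its points are triples $(X,\Xi,\vartheta)$, where $\vartheta$ is a path
from $f_{2}\Xi$ to $f_{1}X$. Let $\ell:W\rightarrow\Omega K(\LCA)$ be the map
induced by $g,h_{1},h_{2}$. It sends a triple to the loop
\[
0\overset{h_{2}}{\rightsquigarrow}gf_{2}\Xi
\overset{g\vartheta}{\rightsquigarrow}gf_{1}X
\overset{h_{1}}{\rightsquigarrow}0.
\]
\end{definition}

One can also form this loop one place at a time. View $K(\fA_{p})$ and
$K(A_{v})$ as direct summands of $K(\hfA)$ and $K(A_{\bA})$.

\begin{lemma}\label{lemma_Local}
For every triple there is a path $t$ from $0$ to $\Xi$ in $K(A)$. For any such
$t$,
\[
(X,\Xi,\vartheta)=(0,0,\vartheta_{\infty}\circ t_{\infty})
+\sum\nolimits_{p}(X_{p},0,\vartheta_{p}\circ t_{p})\qquad\text{in }\pi_{0}W,
\]
and almost all summands vanish.
\end{lemma}

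\begin{proof}
The path $\vartheta_{\infty}$ joins $\Xi_{\bR}$ to $0$, and
$K_{0}(A)\rightarrow K_{0}(A_{\bR})$ is injective. So $t$ exists, and it
connects the triple to $(X,0,\vartheta\circ f_{2}t)$. The ring $\hA$ is the
filtered union of the rings $\prod_{p\in S}A_{p}\times\prod_{p\notin S}\fA_{p}$
for finite $S$, and $K$ commutes with filtered colimits and finite products of
rings. Hence, for some $S$, the part of the path at the primes outside $S$ comes
from $K(\prod_{p\notin S}\fA_{p})$. This connects the corresponding summand of
the triple, and each of its $p$-components, to the base point.
\end{proof}

Now let $M$ be a motive over a number field $F$ with an action of $A$. As in
\cite{Br}, we make the assumptions of \cite[\S\S3--4]{BF} under which Tamagawa
numbers are defined. These include a projective $\fA$-structure and the
Coherence Hypothesis. Braunling reads the formulas of \cite[\S3.4]{BF} in
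$K$-theory spaces, letting complexes define points and quasi-isomorphisms define
paths. This produces points $X_{p}:=R\Gamma_{c}(\mathcal{O}_{F,S_{p}},T_{p})$ of
$K(\fA_{p})$, the fundamental line $\Xi(M)$ in $K(A)$, and paths
\[
\vartheta_{p}:\Xi(M)_{p}\rightsquigarrow(X_{p})_{\bQ},\qquad
\vartheta_{\infty}:\Xi(M)_{\bR}\rightsquigarrow0.
\]
By the Coherence Hypothesis, these are the components of a triple
\cite[Lemma 6]{BF}, and
\[
R\Omega:=\ell(X,\Xi(M),\vartheta)\in K_{1}(\LCA).
\]
By Lemma \ref{lemma_Local}, this class depends only on the listed components. It
is the product of one loop for each $\vartheta_{v}$, which is how the definition
is written in \cite[\S1]{Br}.

Finally, let $y\in\zeta(A_{\bR})^{\times}$ be the leading term of the
equivariant $L$-function at $0$. Choose $\lambda\in\zeta(A)^{\times}$ such that
$\lambda y$ is a reduced norm from $A_{\bR}$, and then $b\in J(A)$ with
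\begin{equation}\label{eq_b}
\nr(b_{\infty})=\lambda y\qquad\text{and}\qquad\nr(b_{p})=\lambda\quad
\text{for all }p.
\end{equation}
The extended boundary map of \cite[\S5.2]{Br} sends $y$ to $L\Omega:=g[b]$,
where $[b]\in K_{1}(A_{\bA})$.

\subsection{Virtual objects}\label{subsect_BF}

Deligne's Picard groupoid $V(R)$ of virtual objects is the fundamental groupoid
of the $K$-theory space of $R$. Its product is induced by the sum. Its
determinant functor $[-]$ is given by the canonical points and paths attached to
complexes, quasi-isomorphisms and exact sequences; see \cite[\S4]{De} and
\cite{MTW}. Burns and Flach work in the fiber product
\[
\mathbb{V}(\fA,\bR):=\bigl(V(\hfA)\times_{V(\hA)}V(A)\bigr)
\times_{V(A_{\bR})}0.
\]
As part of their definition \cite[\S\S2.7--2.8]{BF}, they identify
$K_{0}(\fA,\bR)$ with $\pi_{0}\mathbb{V}(\fA,\bR)$ by
\begin{equation}\label{eq_Swan}
[P,\varphi,Q]\longmapsto\bigl([\widehat{P}]-[\widehat{Q}],\;
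[P_{\bQ}]-[Q_{\bQ}],\;\vartheta\bigr).
\end{equation}
Here $P,Q$ are finitely generated projective over $\fA$, and
$\varphi:P_{\bR}\cong Q_{\bR}$. The morphism $\vartheta$ is the identity over
$\hA$. Over $A_{\bR}$ it is $[\varphi]$ on the first term, followed by
cancellation.

The class $R\Omega^{\BF}$ is that of the object of $\mathbb{V}(\fA,\bR)$
assembled from $[X_{p}]$, $\Xi(M)$ and the $\vartheta_{v}$. With $b$ as in
Equation \ref{eq_b}, the extended boundary map of \cite[Lemma 9]{BF} gives
\begin{equation}\label{eq_LBF}
L\Omega^{\BF}=[\fA,b_{\infty},\fA]-\sum\nolimits_{p}[\fA_{p},b_{p},\fA_{p}].
\end{equation}
The sum is formed in
$\bigoplus_{p}K_{0}(\fA_{p},\bQ_{p})\cong K_{0}(\fA,\bQ)$, the isomorphism being
completion, and then mapped to $K_{0}(\fA,\bR)$.

\section{Getting the tools ready}\label{sect_Tools}

Derived categories are regarded as stable $\infty$-categories, in a universe
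large enough to make them small. We write $\langle-\rangle$ for the thick
subcategory generated by some objects, and $\Hom^{\ast}(X,Y)$ for the graded
group of maps $X\rightarrow Y[i]$. An exact functor is fully faithful on a thick
subcategory once it is bijective on $\Hom^{\ast}$ between generators. Besides
Pontryagin duality, we quote the following standard facts.

\begin{enumerate}
\item[(K)] $K$ sends a Verdier sequence $\cS\rightarrow\cT\rightarrow\cT/\cS$
to a fiber sequence and is invariant under idempotent completion
\cite[\S9]{BGT}. For an idempotent complete exact category $\mathsf{C}$, such as
$\LCA$, the infinite loop space of $K(\mathsf{C}):=K(D^{b}\mathsf{C})$ is the
usual $K$-theory space \cite{Sc}.

\item[(Y)] For objects $X,Y$ of an exact category, the maps $X\rightarrow Y[i]$
in $D^{b}$ form the Yoneda group $\operatorname{Ext}^{i}(X,Y)$, which is zero
for $i<0$. For $i>0$, each such map is killed by some admissible epic onto $X$
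\cite[\S A.7]{Po}.

\item[(G)] A compactly generated locally compact abelian group is the product of
some $\bR^{m}\times\bZ^{n}$ with a compact group \cite[(9.8)]{HR}. Its closed
subgroups are compactly generated \cite[Theorem 2.6]{Mo}.

\item[(R)] A continuous homomorphism to $\bR$ from a closed subgroup of a
locally compact abelian group extends to the whole group \cite[(24.36)]{HR}.
\end{enumerate}

All morphisms in quotient categories will be computed by the following familiar
consequence of the calculus of fractions.

\begin{lemma}\label{lemma_Frac}
Let $\cS$ be a thick subcategory of a triangulated category $\cT$. Let
$(Y_{j})$ be a directed system in $\cT$, with initial term $Y$, whose transition
maps are invertible in $\cT/\cS$. Suppose that
$\colim_{j}\Hom_{\cT}^{\ast}(G,Y_{j})=0$ for all $G$ in a class of generators of
$\cS$. Then for all $X\in\cT$,
\[
\Hom_{\cT/\cS}^{\ast}(X,Y)=\colim\nolimits_{j}\Hom_{\cT}^{\ast}(X,Y_{j}).
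\]
\end{lemma}

\begin{proof}
Call the right side $H(X)$. This functor is cohomological and kills $\cS$, so it
inverts every $X'\rightarrow X$ with cone in $\cS$. The left side equals
\[
\colim_{j}\Hom_{\cT/\cS}^{\ast}(X,Y_{j})
=\colim_{j}\colim_{X'\rightarrow X}\Hom_{\cT}^{\ast}(X',Y_{j})
=\colim_{X'\rightarrow X}H(X')=H(X).\qedhere
\]
\end{proof}

\section{Compact generation and its consequences}\label{sect_CG}

Let $\cL$, $\cD$ and $\cC$ be the bounded derived categories of locally compact,
discrete and compact $\fA$-modules. Making the topology discrete is an exact
right adjoint to the inclusion of discrete modules, with the identity as unit.
The adjunction passes to derived categories, so $\cD\rightarrow\cL$ is fully
faithful. Applying this to $\fA^{\mathrm{op}}$ and dualizing, we see that
$\cC\rightarrow\cL$ is fully faithful too. Define
\[
\cE:=\cL/\cC.
\]
Since $K(\cC)=0$, the quotient functor gives $K(\LCA)\simeq K(\cE)$.

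Give $\fA$, $A$ and $\fT:=A/\fA=\hA/\hfA$ the discrete topology. The modules
$A_{\bR}/\fA$, $A_{\bA}/A$ and $\hfA$ are compact, so
\begin{equation}\label{eq_Isos}
\fA\cong A_{\bR},\qquad A\cong A_{\bA},\qquad\fT\cong\hA\qquad\text{in }\cE.
\end{equation}
Since $\fA$ is flat over $\bZ$, we have
$\operatorname{RHom}_{\fA}(H\otimes\fA,Y)=\operatorname{RHom}_{\bZ}(H,Y)$ for
every abelian group $H$ and every discrete module $Y$. Take $H=\bQ$ or
$\bQ/\bZ$. As $A$ and $\fT$ are divisible, we obtain
\begin{equation}\label{eq_Homs}
\Hom_{\cD}^{\ast}(A,A)=A,\qquad\Hom_{\cD}^{\ast}(\fT,A)=0,\qquad
\Hom_{\cD}^{\ast}(\fT,\fT)=\hfA.
\end{equation}
These rings sit in degree zero and act by left multiplication.

We call a module \emph{compactly generated} if its additive group is. Every
compact subset of a module lies in an open compactly generated submodule. Indeed,
enlarge it to a compact neighbourhood $C$ of $0$, and take the subgroup
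generated by the sets $Ce$, where $e$ runs through a $\bZ$-basis of $\fA$.

\begin{lemma}\label{lemma_Key}
If $G$ is compactly generated and $Y$ is discrete, then
\[
\colim\nolimits_{Y'}\Hom_{\cL}^{\ast}(G,Y/Y')=0,
\]
where $Y'$ runs through the finitely generated submodules of $Y$.
\end{lemma}

\begin{proof}
We show that every $u:G\rightarrow Y[i]$ factors through some $Y'[i]$. Applied
to the modules $Y/Y'$, this proves the lemma. For $i<0$ we have $u=0$. For $i=0$
the image of $u$ is generated by a compact, hence finite, set.

Let $i>0$. By (Y), some admissible epic $X\twoheadrightarrow G$ kills $u$. This
map is open and $X$ is locally compact, so a compact generating set of $G$ is
covered by a compact subset of $X$. We may therefore replace $X$ by an open
compactly generated submodule. The kernel $N$ is then compactly generated by
(G). The map $u$ factors as $G\rightarrow N[1]\rightarrow Y[i]$, and we apply
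induction to $N\rightarrow Y[i-1]$.
\end{proof}

\begin{proposition}\label{prop_Adeles}
The functor $\Perf(A_{\bA})\rightarrow\cE$ given by the adelic topology is fully
faithful.
\end{proposition}

\begin{proof}
We compute $\Hom_{\cE}^{\ast}$ between the generators $A_{\bR}$ and $\hA$.

(Step 1) The trace form of $A_{\bR}$ is non-degenerate. Hence composition with
the trace identifies morphisms $X\rightarrow A_{\bR}$ in $\LCA$ with continuous
homomorphisms $X\rightarrow\bR$. So $A_{\bR}$ is injective by (R), and it
receives no non-zero map from a compact module. Lemma \ref{lemma_Frac}, for the
constant system, gives
\[
\Hom_{\cE}^{\ast}(X,A_{\bR})=\Hom_{\LCA}(X,A_{\bR})
\]
for every module $X$. For $X=A_{\bR}$ this is $A_{\bR}$, since continuous
additive maps are $\bR$-linear. For $X=\hA$, a union of compact submodules, it
is zero.

(Step 2) The $n$-torsion submodules $\fT[n]$ are finite, and cofinal among the
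finitely generated submodules of $\fT$. By Lemma \ref{lemma_Key}, we may apply
Lemma \ref{lemma_Frac} to the system $\fT/\fT[n]$. Multiplication by $n$
identifies $\fT/\fT[n]$ with $\fT$, and the transition from $n$ to $nm$ becomes
multiplication by $m$. Hence
\[
\Hom_{\cE}^{\ast}(X,\hA)=\Hom_{\cE}^{\ast}(X,\fT)
=\Hom_{\cL}^{\ast}(X,\fT)\otimes\bQ.
\]
By Equation \ref{eq_Isos}, we may use $X=\fA$ in place of $A_{\bR}$, which gives
$\fT\otimes\bQ=0$. Using $X=\fT$ in place of $\hA$ gives $\hfA\otimes\bQ$, by
Equation \ref{eq_Homs}. The resulting map $\hA\rightarrow\hfA\otimes\bQ$ is the
identity on $\hfA$, because $\hA\twoheadrightarrow\fT$ commutes with left
multiplication by $\hfA$. So it is bijective.
\end{proof}

\begin{proposition}\label{prop_Quot}
If $\fA$ is regular, then
$\cD/\langle\fA\rangle\rightarrow\cE/\langle\fA\rangle
=\cL/\langle\cC,\fA\rangle$ is an equivalence.
\end{proposition}

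\begin{proof}
By regularity, every finitely generated discrete module lies in
$\langle\fA\rangle$.

(Step 1) Let $X,Y$ be discrete modules. Both $\fA$ and the compact modules are
compactly generated. By Lemmas \ref{lemma_Frac} and \ref{lemma_Key}, the group
$\Hom^{\ast}(X,Y)$ in either quotient is therefore
$\colim_{Y'}\Hom_{\cD}^{\ast}(X,Y/Y')$. So the functor is fully faithful.

(Step 2) Every module has an open compactly generated submodule $G$, and the
quotient is discrete. So essential surjectivity follows once
$G\in\langle\cC,\fA\rangle$. By (G), there is a largest compact subgroup
$C\subseteq G$, and $G/C\cong\bR^{m}\times\bZ^{n}$. Both $C$ and the identity
component of $G/C$ are stable under continuous endomorphisms. Thus $G$ is
filtered by closed submodules with graded pieces $C$, $\bR^{m}$ and $\bZ^{n}$.
The first is compact and the last is finitely generated. The middle one is a
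module over the semisimple algebra $A_{\bR}$. So it is a summand of a finite
power of $A_{\bR}$, which lies in $\langle\cC,\fA\rangle$ by Equation
\ref{eq_Isos}.
\end{proof}

\section{Proof of the fibration theorem}\label{sect_Fib}

\begin{proof}[Proof of Theorem \ref{thm_Fib}]
Let $\cB\subseteq\cD$ and $\cP\subseteq\cE$ be the thick subcategories generated
by $A$ and $\fT$, or equivalently by $A$ and $\fA$.

(Step 1) The functor $\cD\rightarrow\cE$ induces a map of Verdier sequences
\[
\xymatrix{
\cB\ar[r]\ar[d] & \cD\ar[r]\ar[d] & \cD/\cB\ar[d]^{\sim}\\
\cP\ar[r] & \cE\ar[r] & \cE/\cP.
}
\]
The right vertical arrow arises from the equivalence of Proposition
\ref{prop_Quot} by dividing both sides by $\langle A\rangle$, so it is an
equivalence. Hence $K$ makes the left square Cartesian. As $K(\cD)=0$, we get a
fiber sequence
\begin{equation}\label{eq_Fib}
K(\cB)\longrightarrow K(\cP)\longrightarrow K(\cE).
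\end{equation}

(Step 2) We identify the terms. By Equation \ref{eq_Isos} we have
$\cP=\langle A_{\bA}\rangle$, so $\cP\simeq\Perf(A_{\bA})$ by Proposition
\ref{prop_Adeles}. Under $K(\LCA)\simeq K(\cE)$, the second arrow is thus $g$.
By Equation \ref{eq_Homs}, the functor $P\mapsto P\otimes\bQ/\bZ$ identifies
$\Perf(\hfA)$ with $\langle\fT\rangle\subseteq\cB$. The same equation, with
Lemma \ref{lemma_Frac} for the constant system, shows that the composite
$\Perf(A)\rightarrow\cB\rightarrow\cB/\langle\fT\rangle$ is an equivalence. So
these two functors to $\cB$ induce
\[
K(\hfA)\times K(A)\overset{\sim}{\longrightarrow}K(\cB).
\]

(Step 3) The natural maps $P_{\bQ}\twoheadrightarrow P\otimes\bQ/\bZ$ and
$Y\hookrightarrow Y_{\bA}$ of Equation \ref{eq_Two} are invertible in $\cE$,
hence in its full subcategory $\cP$. They identify the first arrow of Equation
\ref{eq_Fib} with $f$. The nullhomotopy of that sequence consists of these
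isomorphisms, followed by the contraction of $K(\cD)$. This is $(h_{1},h_{2})$:
in $\cE$ the compact terms of Equation \ref{eq_Two} vanish, so the Additivity
homotopies reduce to those induced by the two isomorphisms. No choice is
involved in contracting the compact terms, since $K(\cC)=0$.
\end{proof}

\begin{remark}
Replacing $\cB$ and $\cP$ by $\langle\fA\rangle$ recovers the fiber sequence
$K(\fA)\rightarrow K(A_{\bR})\rightarrow K(\LCA)$ of \cite{Cl,Br1,BHR1}. Since
$K_{-1}(\fA)=0$ for regular $\fA$, the map $g$ is surjective on $\pi_{0}$. So
Theorem \ref{thm_Fib} holds for connective spectra as well.
\end{remark}

\section{Proof of compatibility}\label{sect_Compat}

For $a=(a_{\mathrm{fin}},a_{\infty})\in J(A)$, let $a\fA\subset A$ be the
locally free lattice with completions $a_{p}\fA_{p}$. Following \cite{Br}, put
$\theta(a):=[\fA,a_{\infty},a\fA]\in K_{0}(\fA,\bR)$.

\begin{lemma}\label{lemma_W}
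For every order $\fA$ we have
$K_{0}(\fA,\bR)\cong\pi_{0}\mathbb{V}(\fA,\bR)=\pi_{0}W$. Under this
identification, $R\Omega^{\BF}$ is the class of $(X,\Xi(M),\vartheta)$, and
$\theta(a)$ is the class of $(0,0,[a])$.
\end{lemma}

\begin{proof}
The components of a homotopy pullback of spaces are the isomorphism classes in
the fiber product of the fundamental groupoids. For $W$ this fiber product is
$V(\hfA)\times_{V(\hA)\times V(A_{\bR})}V(A)$, which is $\mathbb{V}(\fA,\bR)$.
The points and paths attached to $M$ are formed from the same complexes, by the
same operations, as the virtual objects and morphisms of Burns--Flach. By the
description of $V(R)$ in \S\ref{subsect_BF}, the former represent the latter.
This proves the claim about $R\Omega^{\BF}$.

Equation \ref{eq_Swan} sends $\theta(a)$ to
$([\hfA]-[a_{\mathrm{fin}}\hfA],\,[A]-[A],\,(1,[a_{\infty}]))$. Trivialize the
second entry by cancellation. Trivialize the first by
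$a_{\mathrm{fin}}:\hfA\cong a_{\mathrm{fin}}\hfA$, followed by cancellation. The
triple becomes $(0,0,([a_{\mathrm{fin}}],[a_{\infty}]))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Compat}]
(Step 1) Fibers commute with pullbacks, so the fiber of $\ell$ is the pullback
of
\[
K(\hfA)\longrightarrow\fib(g)\longleftarrow K(A).
\]
By Theorem \ref{thm_Fib}, these maps are the inclusions of complementary
summands. So the pullback is zero and $\ell$ is an equivalence. Define
\[
\kappa:K_{0}(\fA,\bR)\cong\pi_{0}W\overset{\ell}{\longrightarrow}K_{1}(\LCA).
\]
By Lemma \ref{lemma_W}, we have $\kappa(R\Omega^{\BF})=R\Omega$ and
$\kappa(\theta(a))=g[a]$ for all $a\in J(A)$.

(Step 2) Multiplication by $b_{p}$ on the first entry shows that
$[\fA_{p},b_{p},\fA_{p}]=[b_{p}\fA_{p},1,\fA_{p}]$. The sum in Equation
\ref{eq_LBF} is therefore $[b\fA,1,\fA]=-[\fA,1,b\fA]$, and
\[
L\Omega^{\BF}=[\fA,b_{\infty},\fA]+[\fA,1,b\fA]=\theta(b).
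\]
Hence $\kappa(L\Omega^{\BF})=g[b]=L\Omega$.
\end{proof}

\appendix

\section{Complements}

\subsection{Id\`{e}le classes}

Let $J^{1}(A)\subseteq J(A)$ be the id\`{e}les of reduced norm one. Let
$\Cl(\fA,\bR)$ be the kernel of
$K_{0}(\fA,\bR)\rightarrow\prod_{p}K_{0}(\fA_{p})$. This subgroup contains
$T\Omega^{\BF}$ by \cite[\S\S3.4, 4.2]{BF}. The following is the corrected form
of \cite[Theorem 1]{Br}. Descriptions of this kind go back to Fr\"{o}hlich
\cite{Fr} and Agboola--Burns \cite{AB}.

\begin{proposition}
For every order $\fA$, the map $\theta$ induces an isomorphism
\[
\frac{J(A)}{J^{1}(A)\cdot A^{\times}\cdot\hfA^{\times}}
\overset{\sim}{\longrightarrow}\Cl(\fA,\bR).
\]
If all maps $K_{0}(\fA_{p})\rightarrow K_{0}(A_{p})$ are injective, as for
maximal orders, the right side is all of $K_{0}(\fA,\bR)$.
\end{proposition}

\begin{proof}
(Step 1) By Lemma \ref{lemma_W}, the homotopy sequence of $W$ reads
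\[
K_{1}(\hfA)\oplus K_{1}(A)\longrightarrow K_{1}(A_{\bA})\longrightarrow
K_{0}(\fA,\bR)\longrightarrow K_{0}(\hfA)\oplus K_{0}(A),
\]
and the middle arrow sends $[a]$ to $\theta(a)$. The map to $K_{0}(A)$ is zero
by Lemma \ref{lemma_Local}, which already gives the last claim. A finitely
generated projective $\hfA$-module is the product of its $p$-components. So
$K_{0}(\hfA)$ injects into $\prod_{p}K_{0}(\fA_{p})$ by Krull--Schmidt, and the
cokernel of the first arrow is $\Cl(\fA,\bR)$.

(Step 2) Semilocal rings have stable rank one, and this property passes to
products and filtered unions. So it holds for $A$, $\hfA$ and $A_{\bA}$, and the
units of these rings surject onto $K_{1}$ \cite[\S40]{CR}. Hence $\theta$ maps
onto $\Cl(\fA,\bR)$ and kills $A^{\times}$ and $\hfA^{\times}$. Moreover, an
element of its kernel has the same reduced norm as an element of
$A^{\times}\hfA^{\times}$. It remains to see that $\theta$ kills $J^{1}(A)$.
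Modulo $\hfA^{\times}$, such an id\`{e}le is a finite product of norm one
elements of the groups $A_{v}^{\times}$. These vanish in $K_{1}(A_{v})$, on
which $\nr$ is injective \cite[\S45A]{CR}.
\end{proof}

\begin{example}
Let $\fA\subset M_{2}(\bQ)$ consist of the integral matrices which are upper
triangular modulo a prime $p$. This order is hereditary, hence regular. The
determinant identifies its id\`{e}le quotient with
$\bA^{\times}/\bQ^{\times}\widehat{\bZ}^{\times}\cong\bR_{>0}$, a divisible
group. On the other hand, the upper left entry defines a ring map
$\fA\rightarrow\mathbb{F}_{p}$, and thus a homomorphism
\[
K_{0}(\fA,\bR)\longrightarrow K_{0}(\fA)\longrightarrow
K_{0}(\mathbb{F}_{p})=\bZ.
\]
The two rows $e_{11}\fA$ and $e_{22}\fA$ are projective lattices in the same
module $\bQ^{2}$, and $[e_{11}\fA,1,e_{22}\fA]$ maps to $1$. So
$K_{0}(\fA,\bR)$ is not isomorphic to the id\`{e}le quotient.
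\end{example}

\subsection{Arbitrary orders}

For Gorenstein orders, Braunling \cite{Br3} realizes $K_{0}(\fA,\bR)$ as $K_{1}$
of an exact subcategory of $\LCA$. If one is content with a subcategory of
$\cL$, no hypothesis on the order is needed.

\begin{proposition}
Let $\fA$ be any order, and let $\cL'\subseteq\cL$ be the thick subcategory
generated by the compact modules and the discrete free modules. Then Theorems
\ref{thm_Compat} and \ref{thm_Fib} hold with $K(\cL')$ in place of $K(\LCA)$.
\end{proposition}

\begin{proof}
Replace $\cE$ by its full subcategory $\cE':=\cL'/\cC$, and $\cD$ by the thick
subcategory $\cD'$ generated by the free modules. The functor
$X\mapsto\bigoplus_{\mathbb{N}}X$ preserves $\cD'$, so $K(\cD')=0$. Tensoring a
free $\bZ$-resolution of $\bQ$ with $\fA$ shows that $A\in\cD'$. Hence
$\cB\subseteq\cD'$ and $\cP\subseteq\cE'$, and $g,h_{1},h_{2}$ are defined with
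target $K(\cL')$.

The proofs of the two theorems used regularity only in Proposition
\ref{prop_Quot}. In Step 1 of that proof, take $X,Y$ free, and let $Y'$ run
through the cofinal family of submodules spanned by finite subsets of a basis.
These lie in $\langle\fA\rangle$, so
$\cD'/\langle\fA\rangle\rightarrow\cE'/\langle\fA\rangle$ is fully faithful. By
the definition of $\cL'$, it is essentially surjective up to direct summands.
This suffices by (K).
\end{proof}

\begin{thebibliography}{BHR21}

\bibitem[AB06]{AB} A. Agboola and D. Burns, \emph{On twisted forms and relative
algebraic $K$-theory}, Proc. London Math. Soc. \textbf{92} (2006), 1--28.

\bibitem[BGT13]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17}
(2013), 733--838.

\bibitem[Br18]{Br1} O. Braunling, \emph{On the relative $K$-group in the ETNC},
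arXiv:1806.10856.

\bibitem[Br19a]{Br} O. Braunling, \emph{An alternative construction of
equivariant Tamagawa numbers}, arXiv:1906.04686.

\bibitem[Br19b]{Br3} O. Braunling, \emph{On the relative $K$-group in the ETNC,
Part III}, arXiv:1910.00448.

\bibitem[BHR20]{BHR1} O. Braunling, R. Henrard and A.-C. van Roosmalen,
\emph{$K$-theory of locally compact modules over orders}, arXiv:2006.10878.

\bibitem[BHR21]{BHR2} O. Braunling, R. Henrard and A.-C. van Roosmalen,
\emph{A non-commutative analogue of Clausen's view on the id\`{e}le class
group}, arXiv:2109.04331.

\bibitem[BF01]{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives
with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

\bibitem[CX10]{CX} H. Chen and C. Xi, \emph{Good tilting modules and
recollements of derived module categories}, arXiv:1012.2176.

\bibitem[Cl17]{Cl} D. Clausen, \emph{A $K$-theoretic approach to Artin maps},
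arXiv:1703.07842.

\bibitem[CR87]{CR} C. Curtis and I. Reiner, \emph{Methods of representation
theory, Vol. II}, Wiley, 1987.

\bibitem[De87]{De} P. Deligne, \emph{Le d\'{e}terminant de la cohomologie},
Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[Fr75]{Fr} A. Fr\"{o}hlich, \emph{Locally free modules over arithmetic
orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[He18]{He} T. J. D. Hermans, \emph{An elementary construction of the
real numbers, the $p$-adic numbers and the rational adele ring}, Bachelor
thesis, Leiden University, 2018.

\bibitem[HR79]{HR} E. Hewitt and K. Ross, \emph{Abstract harmonic analysis,
Vol. I}, 2nd ed., Springer, 1979.

\bibitem[Mo67]{Mo} M. Moskowitz, \emph{Homological algebra in locally compact
abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem[MTW15]{MTW} F. Muro, A. Tonks and M. Witte, \emph{On determinant
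functors and $K$-theory}, Publ. Mat. \textbf{59} (2015), 137--233.

\bibitem[Po11]{Po} L. Positselski, \emph{Mixed Artin--Tate motives with finite
coefficients}, Mosc. Math. J. \textbf{11} (2011), 317--402.

\bibitem[Sc06]{Sc} M. Schlichting, \emph{Negative $K$-theory of derived
categories}, Math. Z. \textbf{253} (2006), 97--134.

\end{thebibliography}

\end{document}
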